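\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tmu}{\tilde\mu_{\cG}}
\newcommand{\ba}{\overline{\alpha}}

\title[A short proof of the dimensional crossover]{A short proof of the dimensional crossover for the NLS equation with combined nonlinearity on periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

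\begin{abstract}
We give a short, self-contained proof of the theorem of Soave and Villata on the mass threshold for NLS ground states with two power nonlinearities on $2$-periodic metric graphs. The proof controls functions of negative energy through their maximum. For the $L^2$-critical power, an elementary inequality on one or two short paths leaving a maximum point replaces rearrangements and the modified Gagliardo--Nirenberg inequality. No result on the homogeneous problem is assumed. The same lemmas give the $1$-periodic case, the estimates on the threshold, and the existence theorem for a defocusing perturbation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the minimization of the NLS energy
\[
E(u)=E_{p,q,\alpha}(u):=\int_{\cG}\Big(\frac12|u'|^2-\frac1p|u|^p-\frac{\alpha}{q}|u|^q\Big)\,dx,
\qquad 2<q<p\le 6,\quad \alpha\in\R,
\]
on a periodic metric graph $\cG$ (Definition \ref{def:per}), over the set
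\[
H^1_\mu(\cG):=\big\{u\in H^1(\cG):\ \|u\|_2^2=\mu\big\}.
\]
Here $H^1(\cG)$ consists of the continuous real functions on $\cG$ that are $H^1$ on each edge and satisfy $u,u'\in L^2(\cG)$. We call $\|u\|_2^2$ the \emph{mass} of $u$. The infimum of $E$ on $H^1_\mu(\cG)$ is denoted by $\cE(\mu)$, and a function attaining it is a \emph{ground state of mass $\mu$}.

The homogeneous energy $E_p:=E_{p,q,0}$ was studied by Dovetta \cite{Do} on $1$-periodic graphs. On the square grid, Adami, Dovetta, Serra and Tilli \cite{ADST} discovered the \emph{dimensional crossover}: a mass threshold appears for every $p$ between the critical exponents $4$ and $6$ of dimensions two and one. See \cite{ADR} for the honeycomb and \cite{BCDT} for recent work on grids with defects. For $p=6$, the work of Adami, Serra and Tilli \cite{AST} singles out the mass
\begin{equation}\label{eq:tmu}
\tmu:=N\,\frac{\sqrt3\,\pi}{4},\qquad
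N:=\begin{cases}1&\text{if $\cG$ has a terminal point (a vertex of degree one),}\\ 2&\text{otherwise.}\end{cases}
\end{equation}
Combined nonlinearities were treated by Pierotti and Soave \cite{PS} on graphs with finitely many edges, and by Soave and Villata \cite{SV} on general $1$ and $2$-periodic graphs.

Our aim is a simpler proof of the crossover theorem of \cite{SV}, stated below as Theorem \ref{thm:main}. The other results listed here are also from \cite{SV}, and they follow from the same lemmas. We say that $\mu>0$ is \emph{admissible} if $p<6$, or if $p=6$ and $\mu<\tmu$.

\medskip
\noindent\textbf{Main results in the focusing case $\alpha>0$.} The first two statements describe when the problem is well posed and when there is no threshold.

\begin{proposition}[{\cite[Proposition 1.1]{SV}}]\label{prop:bdd}
Let $\cG$ be $1$ or $2$-periodic and $\alpha>0$. If $\mu$ is admissible, then $E$ is coercive and bounded below on $H^1_\mu(\cG)$. If $p=6$ and $\mu\ge\tmu$, then $\cE(\mu)=-\infty$.
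\end{proposition}

\begin{theorem}[{\cite[Theorems 1.2 and 1.4]{SV}}]\label{thm:sub}
Let $\alpha>0$. Suppose that $\cG$ is $1$-periodic, or that $\cG$ is $2$-periodic and $q<4$. Then, for every admissible $\mu$, we have $-\infty<\cE(\mu)<0$ and a ground state of mass $\mu$ exists.
\end{theorem}

The main theorem covers the remaining exponents.

\begin{theorem}[{\cite[Theorem 1.5]{SV}}]\label{thm:main}
Let $\cG$ be $2$-periodic, $\alpha>0$ and $4\le q<p\le6$. There is $\mu_*\in(0,+\infty)$, with $\mu_*<\tmu$ if $p=6$, such that for every admissible $\mu$:
\begin{enumerate}
\item if $\mu<\mu_*$, then $\cE(\mu)=0$ and there is no ground state of mass $\mu$;
\item if $\mu>\mu_*$, then $-\infty<\cE(\mu)<0$ and there is a ground state of mass $\mu$;
\item if $\mu=\mu_*$, then $\cE(\mu)=0$, and there is a ground state of mass $\mu$ provided that $q>4$.
\end{enumerate}
\end{theorem}

Existence for $q=4$ and $\mu=\mu_*$ is left open in \cite{SV}, and we do not address it. To locate $\mu_*$, set
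\begin{equation}\label{eq:mur}
C_r:=\sup_{u\in H^1(\cG)\setminus\{0\}}\frac{\|u\|_r^r}{\|u\|_2^{r-2}\|u'\|_2^2},\qquad
\mu_r:=\Big(\frac{r}{2C_r}\Big)^{\frac2{r-2}},\qquad r\in[4,6].
\end{equation}

\begin{theorem}[{\cite[Theorem 1.6]{SV}}]\label{thm:est}
In the setting of Theorem \ref{thm:main},
\[
\mu_*<\mu_p,\qquad \mu_*\le\alpha^{-\frac2{q-2}}\mu_q,\qquad
\Big(\frac{\mu_*}{\mu_p}\Big)^{\frac{p-2}2}+\alpha\Big(\frac{\mu_*}{\mu_q}\Big)^{\frac{q-2}2}\ge1,
\]
and the second inequality is strict if $q>4$. Hence $\mu_*\to0$ as $\alpha\to+\infty$, and $\mu_*\to\mu_p$ as $\alpha\to0^+$.
\end{theorem}

In \cite{SV}, Theorem \ref{thm:main} is obtained as follows. After a normalization of the fundamental domain, a Sobolev inequality and a family of Gagliardo--Nirenberg inequalities are derived. The homogeneous theory is then extended to $2$-periodic graphs, including a topological classification in three cases for $p=6$. Coercivity for $p=6$ rests on the modified Gagliardo--Nirenberg inequality \cite[Lemma 4.4]{AST}, whose proof uses rearrangements and surgery on the graph. Finally, $\mu_*$ is found as the zero of an auxiliary function, shown to be continuous and decreasing. Several of these steps are carried out by reference to \cite{ADST,AST,Do,PS}.

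We take $\mu_*$ to be the infimum of the masses of functions with negative energy, and we estimate the \emph{height} $M=\|u\|_\infty$ of such functions. An upper bound on $M$ gives boundedness in $H^1$, and a lower bound prevents vanishing. The upper bound is delicate only for $p=6$, where it follows from
\[
E_6(u)\ge\frac{\tmu-\mu}{6}\,M^4-C\mu M^2\qquad\text{for }u\in H^1_\mu(\cG).
\]
This inequality is the main new ingredient. Its proof takes a few lines, and the constant $\tmu$ comes from the area of a quarter of a disc. The lower bound on $M$ needs only one inequality for the $L^4$ norm. The homogeneous theory and the auxiliary function are no longer needed. Apart from textbook facts on $H^1$ of an interval, the only result we quote is the Brezis--Lieb lemma.

The underlying devices are classical. Lemma \ref{lem:height} localizes on a graph the idea behind Sz.-Nagy's proof of the sharp one-dimensional Gagliardo--Nirenberg inequality \cite{Na}, in the form known as the Modica--Mortola or Bogomolny trick (see \cite{Mo}). Lemma \ref{lem:L4} is Ladyzhenskaya's argument by rows and columns \cite{La}, which is also behind the Sobolev inequalities of \cite{ADST,SV}. Defining the threshold as an infimum, and excluding splitting by a scaling inequality, are standard; compare \cite{We,Sh,JL}. Exponential test functions were used on the grid in \cite{ADST}, and truncated solitons in \cite{PS,SV}.

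\medskip
\noindent\textbf{Main results in the defocusing case $\alpha<0$.} Here the mass is fixed and $\alpha$ varies, so we write $\cE_\alpha$ for $\cE$. Let
\[
\ba:=\inf\big(\{0\}\cup\{\alpha<0:\ \cE_\alpha(\mu)<0\}\big).
\]

\begin{theorem}[{\cite[Theorem 1.9]{SV}}]\label{thm:def}
Let $\cG$ be $1$ or $2$-periodic and $\mu>0$, with $\mu\le\tmu$ if $p=6$. Then $\ba>-\infty$, and $\ba=0$ if and only if $\cE_0(\mu)=0$. For $\alpha<0$, a ground state of mass $\mu$ exists if and only if $\alpha\ge\ba$.
\end{theorem}

The restriction on $\mu$ is necessary, since for $p=6$ and $\mu>\tmu$ the level is $-\infty$ \cite[Proposition 1.8]{SV}. Remark \ref{rem:finite} gives the version for graphs with finitely many edges.

\medskip
\noindent\textbf{Structure of the paper and notation.} Section \ref{sec:pre} contains two inequalities, a family of test functions and a compactness lemma. The height inequality is proved in Section \ref{sec:hom}. Section \ref{sec:foc} treats $\alpha>0$, and the proof of Theorem \ref{thm:main} is complete at the end of its first two subsections. Section \ref{sec:def} treats $\alpha<0$. We write $\|\cdot\|_r$ for the norm of $L^r(\cG)$, and $M$, $M_n$ for $\|u\|_\infty$, $\|u_n\|_\infty$. The notation $a\asymp b$ means that $a/b$ stays between two positive constants.

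\section{Preliminaries}\label{sec:pre}

\begin{definition}\label{def:per}
A connected metric graph $\cG$ is \emph{$d$-periodic} if $\Z^d$ acts freely on it by length-preserving graph automorphisms $x\mapsto g+x$, and the translates $g+K$ of some subgraph $K$, made of finitely many bounded edges, cover $\cG$.
\end{definition}

Every graph that is periodic in the sense of \cite[Definition 2.1]{SV} has these properties. After adding finitely many edges to $K$, we may assume that $K$ is connected and meets its translates by the coordinate vectors of $\Z^d$. The translates may overlap, but each edge lies in at most $k$ of them, where $k$ is the number of edges of $K$. Indeed, a translation that maps an edge to itself fixes its midpoint, and so is trivial.

Let $2\ell$ be the length of the shortest edge. Since $\max_e u^2\le C\|u\|_{H^1(e)}^2$ uniformly in the edge $e$, for each $u\in H^1(\cG)$ the function $|u|$ attains its maximum.

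\subsection{Gagliardo--Nirenberg inequalities}
Let $u\in H^1(\cG)$, and let $S$ be a connected subgraph of infinite length. Then $\inf_Su^2=0$, and integration along simple paths in $S$ gives
\begin{equation}\label{eq:sup}
\sup_S u^2\le\int_S|(u^2)'|\,dx.
\end{equation}
For $S=\cG$ this yields
\begin{equation}\label{eq:GN1}
M^4\le4\|u\|_2^2\|u'\|_2^2 .
\end{equation}
Moreover, $\|u\|_r^r\le M^{r-2}\|u\|_2^2$ for $r\ge2$, so that
\begin{equation}\label{eq:basic}
\Big|E(u)-\frac12\|u'\|_2^2\Big|\le\mu\big(M^{p-2}+|\alpha|M^{q-2}\big)\qquad\text{if }\|u\|_2^2\le\mu.
\end{equation}
In particular, $E$ is bounded on bounded subsets of $H^1(\cG)$.

\begin{lemma}\label{lem:L4}
If $\cG$ is $2$-periodic, there is $C>0$ such that $\|u\|_4^4\le C\|u\|_2^2\|u'\|_2^2$ for all $u\in H^1(\cG)$.
\end{lemma}

\begin{proof}
Let $K_{ij}:=(i,j)+K$ and $a_{ij}:=\int_{K_{ij}}|(u^2)'|\,dx$. The row $\bigcup_mK_{mj}$ and the column $\bigcup_nK_{in}$ are connected and have infinite length. By \eqref{eq:sup}, $u^4\le(\sum_ma_{mj})(\sum_na_{in})$ on $K_{ij}$. Integrating over $K_{ij}$, whose length is $|K|$, and summing over $i,j$, we get
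\[
\|u\|_4^4\le|K|\Big(\sum_{i,j}a_{ij}\Big)^2\le|K|\big(2k\|u\|_2\|u'\|_2\big)^2.\qedhere
\]
\end{proof}

\subsection{Test functions and compactness}

\begin{lemma}\label{lem:spread}
Let $\cG$ be $d$-periodic and $\mu>0$. Then $\cE(\mu)\le0$ for every $\alpha\in\R$. If $\alpha>0$ and $q<2+4/d$, then $\cE(\mu)<0$.
\end{lemma}

\begin{proof}
Choose one vertex $\mathrm v$ in each orbit, set $\Phi(g+\mathrm v):=g$, and extend $\Phi$ affinely along the edges to a map $\cG\to\R^d$. Then $\Phi(g+x)=g+\Phi(x)$, so for some $L$ we have $|\Phi'|\le L$ on $\cG$ and $|\Phi-g|\le L$ on $g+K$. For $\varepsilon\in(0,1)$, the function $w:=e^{-\varepsilon|\Phi|}$ satisfies
\[
|w'|\le L\varepsilon w,\qquad \|w\|_r^r\asymp\sum_{g\in\Z^d}e^{-r\varepsilon|g|}\asymp\varepsilon^{-d}\quad\text{for each fixed }r\ge2.
\]
Thus $u:=\sqrt\mu\,w/\|w\|_2\in H^1_\mu(\cG)$ has $\|u'\|_2^2\le L^2\mu\varepsilon^2$ and $\|u\|_r^r\asymp\varepsilon^{d(r-2)/2}$. Both claims follow as $\varepsilon\to0$.
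\end{proof}

For every $\alpha\in\R$ we have the scaling property
\begin{equation}\label{eq:scale}
u\ne0,\quad E(u)\le0,\quad t>1\qquad\Longrightarrow\qquad E(tu)<t^2E(u).
\end{equation}
Indeed, let $A:=\frac1p\|u\|_p^p$ and $B:=\frac\alpha q\|u\|_q^q$. Then $A>0$ and $A+B\ge0$, so $t^pA+t^qB>t^q(A+B)\ge t^2(A+B)$.

We use the Brezis--Lieb lemma \cite{BL} in the following form: if $1\le r<\infty$, $\{u_n\}$ is bounded in $L^r$ and $u_n\to u$ a.e., then $\|u_n\|_r^r=\|u\|_r^r+\|u_n-u\|_r^r+o(1)$.

\begin{lemma}\label{lem:comp}
Let $\alpha\in\R$ and $\mu>0$. Suppose that some bounded sequence $\{u_n\}\subset H^1(\cG)$ satisfies
\[
\|u_n\|_2^2\to\mu,\qquad\limsup_nE(u_n)\le\cE(\mu),\qquad\inf_nM_n>0.
\]
Then there is a ground state of mass $\mu$.
\end{lemma}

\begin{proof}
The assumptions and Lemma \ref{lem:spread} give $-\infty<\cE(\mu)\le0$. Set $J(w):=E(w)-\frac{\cE(\mu)}{\mu}\|w\|_2^2$. Then
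\begin{equation}\label{eq:J}
J(w)>0\qquad\text{whenever }0<\|w\|_2^2<\mu.
\end{equation}
This is clear if $E(w)>0$. Otherwise, \eqref{eq:scale} with $t^2=\mu/\|w\|_2^2$ gives $\cE(\mu)\le E(tw)<t^2E(w)$, which is \eqref{eq:J}.

Translate $u_n$ so that $|u_n|$ attains its maximum in $K$. Along a subsequence, $u_n\to u$ weakly in $H^1(\cG)$ and uniformly on each edge. Hence $0<\|u\|_2^2\le\mu$. By weak convergence and the Brezis--Lieb lemma,
\[
\|u_n-u\|_2^2\to\mu-\|u\|_2^2<\mu,\qquad J(u_n)=J(u)+J(u_n-u)+o(1).
\]
Now $J(u_n-u)\ge0$ for large $n$ by \eqref{eq:J}, while $\limsup_nJ(u_n)\le0$. So $J(u)\le0$. By \eqref{eq:J} again, $u$ has mass $\mu$, and then $J(u)\le0$ says that $u$ is a ground state.
\end{proof}

\section{The homogeneous critical energy on periodic graphs}\label{sec:hom}

We use only one local property of the graph. With $N$ as in \eqref{eq:tmu}, \emph{every point of $\cG$ is the origin of $N$ non-overlapping paths of length $\ell$}. The first path follows an edge containing the point, towards its farther end. If there is no terminal point, the second path leaves in the opposite direction and, if it reaches a vertex, continues along any other direction at that vertex. They do not overlap because all edges, loops included, have length at least $2\ell$.

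\begin{lemma}[Height inequality]\label{lem:height}
If $u\in H^1(\cG)$ and $\|u\|_2^2\le\mu$, then
\[
E_6(u)\ge\frac{\tmu-\mu}{6}\,M^4-\frac{\mu}{\ell}\,M^2.
\]
\end{lemma}

\begin{proof}
We may assume $u\ge0$. For $s\in[0,M]$ let
\[
W(s):=\frac{s^2(M^4-s^4)}{6}\ge0,\qquad H(s):=\int_0^s\sqrt{2W(r)}\,dr=\frac1{2\sqrt3}\int_0^{s^2}\sqrt{M^4-y^2}\,dy.
\]
For $s=M$ the last integral equals $\pi M^4/4$. Therefore $NH(M)=\tmu M^4/6$, and clearly $H(s)\le M^2s^2/(2\sqrt3)$. By the definition of $W$,
\begin{equation}\label{eq:W}
E_6(u)+\frac{\mu M^4}{6}\ge\int_\cG\Big(\frac12|u'|^2+W(u)\Big)dx.
\end{equation}
The integrand is at least $\sqrt{2W(u)}\,|u'|=|(H\circ u)'|$. Take $N$ non-overlapping paths of length $\ell$ starting from a maximum point of $u$. Each of them contains a point $z$ with $u(z)^2\le\mu/\ell$, and so contributes to the integral at least
\[
H(M)-H(u(z))\ge H(M)-\frac{\mu M^2}{2\sqrt3\,\ell}.
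\]
Adding these $N\le2$ contributions proves the lemma.
\end{proof}

\begin{corollary}\label{cor:bdd}
Let $\alpha,c\in\R$ and let $\mu$ be admissible. Then the set $\{u:\ \|u\|_2^2\le\mu,\ E(u)\le c\}$ is bounded in $L^\infty(\cG)$ and in $H^1(\cG)$. If $\cE(\mu)<0$, there is a ground state of mass $\mu$.
\end{corollary}

\begin{proof}
On this set, \eqref{eq:GN1}, \eqref{eq:basic} and Lemma \ref{lem:height} give
\[
c\ge\frac{M^4}{8\mu}-\mu M^{p-2}-|\alpha|\mu M^{q-2}\quad\text{if }p<6,\qquad
c\ge\frac{\tmu-\mu}{6}M^4-\frac\mu\ell M^2-|\alpha|\mu M^{q-2}\quad\text{if }p=6.
\]
In both cases $M$ is bounded, and then so is $\|u'\|_2$ by \eqref{eq:basic}. If $\cE(\mu)<0$, a minimizing sequence is therefore bounded, and by \eqref{eq:basic} its heights stay away from zero. Lemma \ref{lem:comp} applies.
\end{proof}

\section{The focusing case}\label{sec:foc}

In this section $\alpha>0$.

\subsection{Lower boundedness and the case without threshold}

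\begin{lemma}\label{lem:sol}
If $p=6$, then $\inf\{E(u):\ \|u\|_2^2<\tmu\}=-\infty$.
\end{lemma}

\begin{proof}
On $\R$, the soliton $\phi(x):=\cosh(2x/\sqrt3)^{-1/2}$ satisfies $3|\phi'|^2=\phi^2-\phi^6$ and $\int\phi^2=2\int\phi^6=\sqrt3\pi/2$. Hence $E_6(\phi)=0$. The functions $\phi_\lambda(x):=\sqrt\lambda\,\phi(\lambda x)$ have the same mass, and $E_6(\phi_\lambda)=0$. Let $\delta:=\phi_\lambda(\ell)$ and $v:=(\phi_\lambda-\delta)^+$. Then $v$ is supported in $[-\ell,\ell]$, has mass less than $\sqrt3\pi/2$, and satisfies
\[
|v'|\le|\phi_\lambda'|,\qquad v^r\ge\phi_\lambda^r-r\delta\phi_\lambda^{r-1}\quad(r=q,6).
\]
As $\lambda\to+\infty$, $\delta$ decays exponentially, while $\int\phi_\lambda^{r-1}$ is a constant times a power of $\lambda$. So, on $\R$,
\[
E(v)\le E(\phi_\lambda)+o(1)=-\frac\alpha q\,\lambda^{\frac{q-2}2}\int_\R\phi^q\,dx+o(1)\to-\infty.
\]
If $N=2$, place $v$ on an edge of $\cG$. If $N=1$, place $v|_{[0,\ell]}$ on a terminal edge, with $0$ at the terminal point. After extension by zero, the mass and the energy are $N/2$ times those of $v$.
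\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bdd} and Theorem \ref{thm:sub}]
For admissible $\mu$, coercivity and lower boundedness follow from Corollary \ref{cor:bdd}. For $p=6$ and $\mu\ge\tmu$, multiply the functions of Lemma \ref{lem:sol} by constants to give them mass $\mu$; by \eqref{eq:scale}, $\cE(\mu)=-\infty$. In the setting of Theorem \ref{thm:sub} we have $q<2+4/d$, so $\cE(\mu)<0$ by Lemma \ref{lem:spread}, and Corollary \ref{cor:bdd} gives a ground state.
\end{proof}

\subsection{The dimensional crossover on $2$-periodic graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
\mu_*:=\inf\big\{\|u\|_2^2:\ u\in H^1(\cG),\ E(u)<0\big\}.
\]
This is finite because $E(tu)\to-\infty$ as $t\to+\infty$ for $u\neq0$. If $p=6$, then $\mu_*<\tmu$ by Lemma \ref{lem:sol}. Since $E(u)<0$ implies $E(tu)<0$ for $t<1$ close to $1$, we have
\begin{equation}\label{eq:strict}
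E(u)<0\quad\Longrightarrow\quad\|u\|_2^2>\mu_*.
\end{equation}
Together with Lemma \ref{lem:spread}, this gives $\cE(\mu)=0$ for $0<\mu\le\mu_*$.

If $u$ were a ground state of mass $\mu<\mu_*$, then by \eqref{eq:scale} a slightly larger multiple of $u$ would contradict \eqref{eq:strict}. This proves (1).

If $\mu>\mu_*$, some function of mass less than $\mu$ has negative energy, so $\cE(\mu)<0$ by \eqref{eq:scale}. Corollary \ref{cor:bdd} then proves (2).

It remains to prove that $\mu_*>0$, and the existence claim in (3). Take $u_n$ with $E(u_n)<0$ and $\|u_n\|_2^2\to\mu_*$. By Corollary \ref{cor:bdd}, $\{u_n\}$ is bounded in $L^\infty(\cG)$ and in $H^1(\cG)$. Since $p>q\ge4$, Lemma \ref{lem:L4} gives
\[
\frac12\|u_n'\|_2^2<\big(M_n^{p-4}+\alpha M_n^{q-4}\big)\|u_n\|_4^4\le C\big(M_n^{p-4}+\alpha M_n^{q-4}\big)\|u_n\|_2^2\|u_n'\|_2^2,
\]
that is,
\[
1<2C\big(M_n^{p-4}+\alpha M_n^{q-4}\big)\|u_n\|_2^2.
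\]
As $M_n$ is bounded, $\mu_*>0$. If $q>4$, the same inequality shows that $\inf_nM_n>0$. Since $E(u_n)<0=\cE(\mu_*)$, Lemma \ref{lem:comp} provides a ground state of mass $\mu_*$.
\end{proof}

\begin{remark}\label{rem:hom}
The condition $\alpha>0$ was used only to obtain $\mu_*<\tmu$ for $p=6$. The proof therefore applies also to $\alpha=0$, provided that $p<6$ or $\mu_*<\tmu$.
\end{remark}

\subsection{Estimates on the threshold}

\begin{proof}[Proof of Theorem \ref{thm:est}]
The constants $C_r$ in \eqref{eq:mur} are finite: use Lemma \ref{lem:L4} for $r=4$, \eqref{eq:GN1} for $r=6$, and H\"older's inequality in between. By homogeneity, $\mu_r=\inf\{\|u\|_2^2:\ E_r(u)<0\}$.

If $u$ has mass $m$ and $E(u)<0$, then \eqref{eq:mur} gives $1<(m/\mu_p)^{(p-2)/2}+\alpha(m/\mu_q)^{(q-2)/2}$. Letting $m\to\mu_*$ proves the third inequality. Next, for $u\ne0$ and $t:=\alpha^{-1/(q-2)}$,
\begin{equation}\label{eq:compare}
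E(u)<E_p(u),\qquad E(tu)<t^2E_q(u).
\end{equation}
Hence $\mu_*\le\mu_p$ and $\mu_*\le t^2\mu_q$. Suppose that $4<r<6$, or that $r=6$ and $\mu_6<\tmu$. Remark \ref{rem:hom}, applied with exponents $4<q'<r$, gives $u$ of mass $\mu_r$ with $E_r(u)=0$. For $r=p$ or $r=q$, the corresponding inequality is then strict by \eqref{eq:compare} and \eqref{eq:strict}. Finally, if $p=6$ and $\mu_6\ge\tmu$, then $\mu_*<\tmu\le\mu_6$. The two limits follow from the three inequalities.
\end{proof}

\section{The defocusing case}\label{sec:def}

To reach the endpoint $\mu=\tmu$, we sharpen the error term in Lemma \ref{lem:height}.

\begin{lemma}\label{lem:exp}
If $u\in H^1_\mu(\cG)$ and $\mu\le\tmu$, then $E_6(u)\ge-\frac16\tmu M^4e^{(\mu-\ell M^2)/\sqrt3}$.
\end{lemma}

\begin{proof}
We keep the notation of the proof of Lemma \ref{lem:height}. Parametrize one of the $N$ paths by $x\in[0,\ell]$, and set
\[
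D(x):=H(M)-\int_0^x\Big(\frac12|u'|^2+W(u)\Big).
\]
As before, $D\le H(u)\le M^2u^2/(2\sqrt3)$. Therefore
\[
-D'\ge W(u)\ge\frac{M^2u^2(M^2-u^2)}{6}\ge\frac{M^2-u^2}{\sqrt3}\,D,
\]
and integration gives $D(\ell)\le H(M)e^{(\mu-\ell M^2)/\sqrt3}$. Each path contributes $H(M)-D(\ell)$ to the integral in \eqref{eq:W}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
For fixed $u\ne0$, $E_{p,q,\alpha}(u)$ is continuous and strictly decreasing in $\alpha$. Also, $\cE_\alpha(\mu)\le0$ for all $\alpha$. It follows that $\ba=0$ if and only if $\cE_0(\mu)=0$, and that $\cE_\alpha(\mu)=0$ for $\alpha\le\ba$, while $\cE_\alpha(\mu)<0$ for $\ba<\alpha<0$. A ground state for some $\alpha<\ba$ would have negative energy for every parameter in $(\alpha,\ba)$, which is impossible.

Now suppose $\ba<0$ and fix $\alpha_0\in(\ba,0)$. Let $\alpha\le\alpha_0$, and let $u\in H^1_\mu(\cG)$ satisfy $E_{p,q,\alpha}(u)<0$. Then
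\begin{equation}\label{eq:neg}
\frac12\|u'\|_2^2+\frac{|\alpha|}{q}\|u\|_q^q<\frac1p\|u\|_p^p\le\frac1pM^{p-q}\|u\|_q^q,
\end{equation}
so $M^{p-q}>|\alpha|\ge|\alpha_0|$. We claim that $M$ and $\|u'\|_2$ are bounded, uniformly in $u$ and $\alpha$. If $\mu$ is admissible, this follows from Corollary \ref{cor:bdd}, because $E_p(u)<0$. If $p=6$, then \eqref{eq:neg} and \eqref{eq:GN1} give $\|u\|_q^q\ge3M^{q-2}/(4\mu)$. Since $\frac{|\alpha|}q\|u\|_q^q<-E_6(u)$, Lemma \ref{lem:exp} yields
\begin{equation}\label{eq:alpha}
|\alpha_0|\le C(q,\mu)\,M^{6-q}e^{-\ell M^2/\sqrt3}.
\end{equation}
This bounds $M$, and then \eqref{eq:neg} bounds $\|u'\|_2$. The claim is proved.

Since $|\alpha|<M^{p-q}$, we get $\ba>-\infty$. For $\alpha\in(\ba,\alpha_0]$, Lemma \ref{lem:comp} applies to a minimizing sequence. For $\alpha=\ba$, take $\alpha_n\downarrow\ba$ and $u_n\in H^1_\mu(\cG)$ with $E_{p,q,\alpha_n}(u_n)<0$. By the claim, $\limsup_nE_{p,q,\ba}(u_n)\le0=\cE_{\ba}(\mu)$, and Lemma \ref{lem:comp} applies again. As $\alpha_0$ is arbitrary, the proof is complete.
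\end{proof}

\begin{remark}\label{rem:finite}
For $p=6$ and $\mu\le\tmu$, the proof also covers noncompact graphs with finitely many edges, which is the setting of \cite[Theorem 1.10]{SV}. Choose $\ell>0$ so that all edges have length at least $2\ell$. Periodicity was used twice. It gave $\cE_\alpha(\mu)\le0$, which now follows by spreading a function along a half-line. It also kept the maximum points in a compact set in Lemma \ref{lem:comp}. If a maximum point lies on a half-line, at distance $R$ from its origin, then \eqref{eq:alpha} holds with $R$ in place of $\ell$. Since $M$ is bounded above and away from zero, $R$ is bounded, and no translation is needed.
\end{remark}

\end{document}
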